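\documentclass[titlepage,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{}[section]
\newcommand{\step}[2]{\bigskip\noindent(#1) \emph{#2}\bigskip}

\title{When all directed cycles have the same length modulo $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix integers $p,q$. Can one test in polynomial time whether every directed cycle of a digraph has length $p$ modulo $q$? For $(p,q)=(1,2)$ this is the even cycle problem, solved by Robertson, Seymour and Thomas and by McCuaig. The version with real weights was solved recently by Berger, Carter and Seymour. For general $p,q$, an algorithm was known for planar digraphs.

We give an algorithm for all digraphs, for all but finitely many values of $q/\gcd(p,q)$. The exceptions are the odd numbers from 3 to 99.

We also answer the question that motivated the work of Berger, Carter and Seymour. We show that a simple, strongly 2-connected, weakly 3-connected digraph can be drawn in the plane with all edges turning clockwise around the origin, if and only if
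\begin{itemize}
\item no two directed cycles visit three vertices in opposite cyclic orders; and
\item among any three disjoint directed cycles, one separates the other two.
\end{itemize}
\end{abstract}

\section{Introduction}

Take a cycle of length $k\ge 3$, and replace each edge by two opposite directed edges. The result has $k$ short directed cycles and two long ones, and each of these two families covers every edge once. It follows that its edges can be weighted so that every directed cycle has weight 1 modulo $q$, if and only if $k\equiv 2\bmod q$. Such ``double-cycles'' govern the following problem, for fixed $p$ and $q$: does every directed cycle of a given digraph have length $p$ modulo $q$?

The problem goes back to Arkin, Papadimitriou and Yannakakis~\cite{apy}, who solved it for undirected graphs. For digraphs it is among the cases left unclassified in~\cite{hst}. Here is what was known.
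\begin{enumerate}
\item The case $p=0$ is easy.
\item The case $(p,q)=(1,2)$ is the even cycle problem, equivalent to P\'olya's permanent problem. It was solved by Robertson, Seymour and Thomas~\cite{rst} and by McCuaig~\cite{mccuaig}.
\item Galluccio and Loebl found the minimal obstructions~\cite{glodd}, extending a theorem of Seymour and Thomassen~\cite{st}. They also gave a poly-time algorithm for planar digraphs~\cite{glplanar}.
\item Berger, Carter and Seymour~\cite{bcs} gave a construction, and a poly-time test, for the \emph{weightable} digraphs: those with a real edge-weighting in which all directed cycles have weight exactly 1.
\end{enumerate}
Our main result is:

\begin{thm}\label{main}
Let $p,q$ be integers with $q\ge 1$, such that $q/\gcd(p,q)$ is not one of $3,5,7,\dots,99$. There is a poly-time algorithm that, given a digraph with integer edge-weights, either finds a directed cycle whose weight is not $p$ modulo $q$, or determines that there is none.
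\end{thm}

The approach of~\cite{bcs} rests on the fact that a weightable digraph contains no odd double-cycle, so that the structure theorem of~\cite{rst} applies. For odd $q$ this fails: there can be many odd double-cycles, nested inside one another. Most of the paper is spent removing them.

We show that the whole digraph wraps around a suitably chosen odd double-cycle, and that it behaves like a M\"obius band, with no room for two disjoint directed cycles that go around. This lets us delete edges until a stretch of the double-cycle is bare. Lengthening that stretch by $q$ then removes the twist. Each deletion has to be justified by solving a subproblem, and we show how to choose the stretch so that~\cite{rst} applies to the subproblem directly.

The method needs the double-cycles to be long, and that is why 49 small moduli escape. We expect~\ref{main} to hold for them too, but we have not proved it.

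Our second result concerns drawings. A drawing of a digraph in the plane, without crossings, is \emph{circular} if every edge moves monotonically clockwise around the origin. Berger, Carter and Seymour~\cite{bcs} asked for an excluded-structure characterization of the well-connected digraphs with circular drawings. They showed that being weightable is necessary but not sufficient, and left the question open.

Three vertices form a \emph{bad triple} if two directed cycles pass through them in opposite cyclic orders. By~\cite[5.1]{bcs}, a digraph is weightable exactly when it has no bad triple. Let us say that three pairwise vertex-disjoint directed cycles are \emph{asteroidal} if each two are joined by a path (not necessarily directed) that avoids the third.

\begin{thm}\label{circular}
A simple, strongly 2-connected, weakly 3-connected digraph has a circular drawing if and only if it has no bad triple and no three asteroidal directed cycles.
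\end{thm}

We borrow the name from the similar characterization of interval graphs by Lekkerkerker and Boland~\cite{lb}. The proof of~\ref{circular} is in Section~\ref{sec:circular}, and does not depend on that of~\ref{main}.

\section{Preliminaries}

Digraphs are finite, and \emph{simple} if they have no loops or parallel edges. We write \emph{dipath} and \emph{dicycle} for directed path and directed cycle, and a \emph{digon} is a dicycle of length two. ``Disjoint'' means vertex-disjoint, and $P[u,v]$ is the subpath of $P$ from $u$ to $v$. As in~\cite{bcs}, \emph{strong}, \emph{2-strong} and \emph{$k$-weak} stand for strongly connected, strongly 2-connected, and having a $k$-connected underlying graph. An \emph{ear} for a subdigraph $D$ is either a dipath of positive length that meets $D$ in precisely its ends and has no edge in $D$, or a dicycle with no edge and exactly one vertex in $D$.

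Until Section~\ref{sec:circular}, every digraph comes with a function $w$ from its edges to $\mathbb Z_q$. It is \emph{uniform} if $w(C)=1$ for every dicycle $C$. To \emph{switch} at a vertex is to add a constant to the weights of its in-edges and subtract it from those of its out-edges. This preserves the weights of dicycles. So does contracting an edge that is the only edge leaving its tail, after switching its weight to zero.

A \emph{chain} is a subdigraph obtained from a path by replacing each edge by a digon, such that its internal vertices are incident with no other edges. A dicycle that uses an edge of a chain is one of its digons, or else runs through it from end to end. To \emph{flip} a chain is to lengthen it by $q$ digons, giving the new edges weight 0 in one direction and 1 in the other. This does not affect uniformity.

A \emph{ring of length $k\ge3$} is the union $D$ of two dicycles $P,Q$, such that $P\cap Q$ has $k$ components, and $P,Q$ pass through them in opposite cyclic orders. (This is the ``weak $k$-double-cycle'' of~\cite{bcs,st}.) We use the following notation throughout, with subscripts modulo $k$.
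\begin{itemize}
\item The components of $P\cap Q$ are the \emph{rungs} $J_i$, numbered in order along $P$. The rung $J_i$ is a dipath from $s_i$ to $t_i$, where possibly $s_i=t_i$.
\item The \emph{rails} are $F_i=P[t_i,s_{i+1}]$ and $B_i=Q[t_{i+1},s_i]$.
\item The \emph{cells} are the dicycles $C_i=J_i\cup F_i\cup J_{i+1}\cup B_i$, and $S_i=C_{i-1}\cup C_i$.
\end{itemize}
Reversing the numbering exchanges the roles of $P$ and $Q$. The cells cover each edge as often as $P$ and $Q$ do, and so:

\begin{thm}\label{length}
Every uniform ring has length 2 modulo $q$.
\end{thm}

For $x\in V(D)$, let $\tau(x)$ be the index of the rung that $x$ comes from, and $\eta(x)$ the index of the rung that it leads to. Precisely, $(\tau(x),\eta(x))$ is $(i,i)$ on $J_i$, it is $(i,i+1)$ in the interior of $F_i$, and it is $(i+1,i)$ in the interior of $B_i$. An ear for $D$ from $x$ to $y$ is \emph{long} if $\eta(y)-\tau(x)\not\equiv 0,\pm1\bmod k$. The ring is \emph{taut} if it has no long ear.

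Take a long ear, with $\tau(x)=i$ and $\eta(y)=i+h$, where $2\le h\le k-2$. Extend it along the rails (if any) whose interiors contain its ends, to a dipath $E$ from $J_i$ to $J_{i+h}$. Rerouting $Q$ along $E$ gives a ring of length $h+1$, and rerouting $P$ instead gives one of length $k-h+1$. We call either operation \emph{shortening}. The two lengths sum to $k+2$, so every odd ring can be shortened in poly-time to a taut odd ring.

\section{Known results}

A digraph is \emph{odd-weightable} if some weighting makes it uniform with $q=2$. Seymour and Thomassen~\cite{st} proved that this holds if and only if there is no odd ring, and it can be tested in poly-time~\cite{rst}. By deleting edges one at a time, we obtain:

\begin{thm}\label{findring}
In poly-time we can find an odd ring in a given digraph, or determine that the digraph is odd-weightable.
\end{thm}

Let $H$ be a graph with bipartition $(V^+,V^-)$ and a perfect matching $M$. Let $H(M)$ be the digraph in which the edges of $M$ are directed from $V^-$ to $V^+$, and the others from $V^+$ to $V^-$. Every digraph is obtained from some $H(M)$ by contracting $M$. A \emph{brace} is a connected bipartite graph in which every matching of size at most two extends to a perfect matching. We need the main theorem of~\cite{rst}, in the following form.

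\begin{thm}\label{rst}
Let $H(M)/M$ be simple, 2-strong and odd-weightable, with more than seven vertices. In poly-time we can add edges to $H$ to make a brace $H_0$, and build $H_0$ from planar braces by repeatedly gluing two graphs along a cycle of length four. Moreover, $H_0(M')/M'$ is 2-strong and odd-weightable for every perfect matching $M'$ of $H_0$.
\end{thm}

We also need two algorithms for planar digraphs, due to Galluccio and Loebl~\cite{glplanar} and Schrijver~\cite{schrijver} respectively. (Weights reduce to lengths by subdividing edges.)

\begin{thm}\label{planar}
For fixed $q$, we can test in poly-time whether a planar digraph is uniform.
\end{thm}

\begin{thm}\label{linkage}
In a planar digraph, we can find two disjoint dipaths with prescribed ends in poly-time, if they exist.
\end{thm}

\section{The odd-weightable case}

\begin{thm}\label{pfaffian}
For fixed $q$, we can test in poly-time whether an odd-weightable digraph $G$ is uniform.
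\end{thm}

\begin{proof}
We may assume that $G$ is strong and simple, and has more than seven vertices.

Suppose that $V(G)\setminus\{c\}$ has a partition into nonempty sets $A,B$ with no edge from $B$ to $A$. Fix a dipath from $c$ to each $a\in A$, and from each $b\in B$ to $c$. Make $G_A$ from $G[A\cup\{c\}]$ by adding an edge $ac$ for each edge $ab$ from $A$ to $B$, whose weight is that of $ab$ followed by the fixed dipath from $b$. Define $G_B$ symmetrically. A dicycle through $ab$ has weight $\alpha+\beta-\gamma$, where $\alpha,\beta,\gamma$ are the weights obtained on replacing its second half, its first half, or both, by the fixed dipaths. Hence $G$ is uniform if and only if $G_A,G_B$ are. For the same reason both are odd-weightable, and together they have $|V(G)|+1$ vertices. So we may assume that $G$ is 2-strong. Let $H,M,H_0$ be as in~\ref{rst}.

Deleting the vertices of a 4-cycle from a brace leaves a graph with a perfect matching. So a planar brace has no $K_{2,3}$ subgraph, because each of its three regions would contain equally many vertices of the two colour classes. Gluing two graphs with no $K_{2,3}$ along a 4-cycle creates no new 4-cycle, and hence no $K_{2,3}$. Thus each gluing cycle lies within one planar piece on each side, and no two gluing cycles cross in the drawing of a piece.

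Cut the pieces further along any gluing cycles that do not bound regions. We obtain a tree-decomposition of $H_0$, with tree $T$, whose nodes are alternately planar pieces and gluing cycles. The neighbours of a piece bound distinct regions of it.

Assign each edge of $H(M)$ to a node that contains its ends. Replace each vertex $v$ by one copy for each node containing it. Join copies at adjacent nodes by edges of weight zero, directed away from the copy with the matching edge if $v\in V^+$, and towards it otherwise. The new digraph has the same dicycles as $G$, and we now call it $G$.

Each edge of $T$ splits $G$ into two \emph{sides}, joined by four edges, one for each vertex of a gluing cycle $C$. The edges of $M$ in a side cover equally many vertices of $C$ in each colour class. So two of the four edges enter the side, and two leave it. A \emph{pattern} of a side is a pairing of one or both of its entering edges with leaving edges, that is realized by disjoint dipaths in that side.

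\step{1}{No pattern pairs both of the two opposite pairs of vertices of $C$.}

(This is a form of a lemma of McCuaig~\cite{mccuaig}.) Let $C$ have vertices $a_1,b_1,a_2,b_2$ in order, with $a_1,a_2\in V^+$. Suppose that a side contains disjoint dipaths $X$ from $a_1$ to $a_2$ and $Y$ from $b_2$ to $b_1$. The edges of $M$ in that side, together with $a_1b_1$, extend to a perfect matching $M'$ of $H_0$. By~\ref{rst}, $H_0(M')$ has a dipath $R$ from $b_2$ to $a_2$ avoiding $a_1,b_1$. The five dicycles
\[b_2Ra_2b_2,\quad b_2Ra_2b_1a_1b_2,\quad a_1Xa_2b_1a_1,\quad b_2Yb_1a_1b_2,\quad a_1Xa_2b_2Yb_1a_1\]
use each edge an even number of times in total. This is impossible in an odd-weightable digraph, and proves (1).

\bigskip

Given a side, fix one realization of each pattern of size two. If there is no such pattern, some vertex meets all dipaths through the side, and we fix a dipath to it from each entry and from it to each exit, where these exist. We make a \emph{gadget} for the side, with the same entries and exits, as follows.
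\begin{itemize}
\item If there is no pattern of size two, the gadget is a star, with the weights of the fixed dipaths.
\item If there are two, it has one edge for each of the four fixed dipaths, with the same weight.
\item If there is exactly one, take two disjoint two-edge dipaths, with the weights of the two fixed dipaths. Join their middle vertices by nothing, an edge or a chain, according as zero, one or two further patterns of size one exist. Choose the weights to match one realization of each of these patterns. If a chain is used, choose its length (at most $q$) so that all its digons can have weight 1.
\end{itemize}
The gadget is uniform and has the same patterns as the side. Each pattern has only one weight in the gadget, which is the weight of some realization in the side. By (1), the gadget can be drawn in a disc with its four attachments in the order given by $C$.

We claim that $G$ is uniform if and only if the two digraphs made by replacing one side with its gadget are uniform. The ``only if'' part is clear. For the converse, let a dicycle have weights $a,b$ in the two sides, and let $a_0,b_0$ be the gadget weights of its two patterns. Then $a+b_0=a_0+b=a_0+b_0=1$, and so $a+b=1$.

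For each node $t$, let $G_t$ be obtained by replacing each branch of $T$ at $t$ with its gadget. If $t$ is a piece then $G_t$ is planar. If $t$ is a gluing cycle, then $G_t$ consists of four vertices and gadgets of bounded size attached to them, so all its dipaths can be listed. Hence we can compute all the gadgets by~\ref{linkage}, in increasing order of their sides, each time first replacing the smaller branches by their gadgets. By the claim, $G$ is uniform if and only if every $G_t$ is, and we can test this by~\ref{planar}. This proves~\ref{pfaffian}.
\end{proof}

\section{Basic lemmas}\label{sec:basic}

In Sections~\ref{sec:basic}--\ref{sec:thin}, $q>100$ is odd, $G$ is strong, and $D$ is a taut ring in $G$ of length $k\equiv2\bmod q$. Thus $k>102$.

We give each vertex $v$ a \emph{position} $\pi(v)\in\mathbb Z_k$. Choose a dipath to $v$ whose first vertex $x$, and no other, is in $D$, and let $\pi(v)=\tau(x)$. In particular $\pi=\tau$ on $D$. Tautness gives the first statement below. The second follows by continuing the walk until it meets $D$.

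\begin{thm}\label{position}
Let $W$ be a directed walk with no internal vertex in $D$. If $W$ ends at $y\in V(D)$, then all its vertices have position within 1 of $\eta(y)$. In any case, their positions are within 2 of one another.
\end{thm}

So each edge $uv$ has a \emph{displacement} $d(uv)\in\{-2,\dots,2\}$, congruent to $\pi(v)-\pi(u)$. The displacement of a walk is the sum over its edges. The \emph{winding number} of a dicycle is its displacement divided by $k$. Thus $P$, $Q$ and the cells have winding numbers $1$, $-1$ and $0$.

Along a walk we can lift the positions, and with them $\tau$ and $\eta$, to integers. The \emph{range} of the walk is the largest difference between two lifted positions. The walk \emph{crosses $[i,j]$ forwards} if, in some lift, it visits a position at most $i$ and later one at least $j$. Crossing \emph{backwards} is defined similarly. A dicycle with positive winding number contains a dipath that crosses any given interval $[i,i+8]$ forwards.

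\begin{thm}\label{meet}
Every directed walk that crosses $[i-2,i+2]$, in either direction, meets $S_i$.
\end{thm}

\begin{proof}
Let $x_1,\dots,x_m$ be its vertices in $D$, in order. By~\ref{position}, $m\ge1$, and $i$ lies weakly between $\eta(x_1)$ and $\tau(x_m)$. Consecutive terms of $\eta(x_1),\tau(x_1),\dots,\eta(x_m),\tau(x_m)$ differ by at most one. So some term equals $i$, and that vertex is in $S_i$. This proves~\ref{meet}.
\end{proof}

Let $0<r-l\le k$. A subdigraph $U$ is \emph{framed by $(l,r)$} if all its vertices in $D$ belong to $C_l\cup\dots\cup C_{r-1}$ and none to $J_l\cup J_r$, and this fails for $(l+1,r)$ and for $(l,r-1)$.

\begin{thm}\label{frame}
Let $U$ be a strong subdigraph that is framed by $(l,r)$ and meets both $P$ and $Q$, such that $D\cup U$ is uniform. Let $x',x$ be the first and last vertices of $P[t_l,s_r]$ in $U$, and let $y,y'$ be the first and last vertices of $Q[t_r,s_l]$ in $U$. If $U_{uv}$ denotes any dipath of $U$ from $u$ to $v$, then
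\[w(U_{x'x})+w(U_{yy'})-w(U_{x'y'})-w(U_{yx})=r-l-2.\]
\end{thm}

\begin{proof}
Complete $U_{x'x}$ to a dicycle along $P$, and $U_{yy'}$ along $Q$. Complete $U_{yx}$ by $P[x,s_r]$, $J_r$ and $Q[t_r,y]$. This gives a dicycle, since $U$ meets $C_{r-1}$. Complete $U_{x'y'}$ similarly through $J_l$. The weights of the first two dicycles, minus those of the last two, sum to zero. In this sum the completing paths contribute the total weight of $C_r,\dots,C_{l+k-1}$, which is $k-(r-l)=2-(r-l)$. This proves~\ref{frame}.
\end{proof}

\begin{thm}\label{local}
Let $Z$ be a dicycle with winding number zero and range at most 11, such that $D\cup Z$ is uniform. Then $Z$ is disjoint from $D$, or is framed by some $(l,r)$ with $r-l\le3$. In particular its range is at most 5.
\end{thm}

\begin{proof}
We may assume that $Z$ meets $D$, and so it is framed by some $(l,r)$ with $r-l\le 13$. If $Z$ avoids $Q$, then $\eta$ never increases from one of its vertices in $D$ to the next. So $Z$ meets only one rail, and $r-l=1$. The same holds if $Z$ avoids $P$.

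Otherwise apply~\ref{frame} with $U=Z$. The signed sum of the four paths is $m$ times $Z$, for some integer $m$. The edge of $Z$ entering $x'$ is in neither path that starts at $x'$, and so $|m|\le1$. Since $r-l-2\equiv m\bmod q$, it follows that $r-l\le3$. The last statement follows from~\ref{position}. This proves~\ref{local}.
\end{proof}

The next lemma is the one we use most. It says that opposite traffic cannot pass.

\begin{thm}\label{twoway}
If disjoint dipaths $X,Y$ cross an interval of length 8 in opposite directions, then $D\cup X\cup Y$ is not uniform.
\end{thm}

\begin{proof}
Let the interval be $[i-2,i+6]$, crossed forwards by $X$. By passing to subpaths, we may assume that all positions in $X\cup Y$ lie in $[i-3,i+7]$. By~\ref{meet}, $X$ has a subpath from $S_i$ to $S_{i+4}$, and $Y$ has one from $S_{i+4}$ to $S_i$. Choose them minimal. Since $S_i,S_{i+4}$ are disjoint and strong, we can join the two subpaths within them to make a dicycle. It has range at most 10 and meets both $S_i$ and $S_{i+4}$, so it is not framed by any $(l,r)$ with $r-l\le 3$. By~\ref{local}, this proves~\ref{twoway}.
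\end{proof}

\begin{thm}\label{monotone}
Suppose that $G$ is uniform, and let $Z$ be a dicycle.
\begin{itemize}
\item If $Z$ has winding number zero, its range is at most 5.
\item If $Z$ has positive winding number, then every subpath of $Z$ has displacement at least $-9$; every dipath with no internal vertex in $Z$ has displacement at least $-11$; and $Z$ meets every dicycle with negative winding number. The same holds with all signs reversed.
\end{itemize}
\end{thm}

\begin{proof}
A dicycle with winding number zero and range at least 12 contains two dipaths as in~\ref{twoway}. So the first statement follows from~\ref{local}.

For the second, suppose that a subpath of $Z$ goes from position 0 to a position at most $-10$, and choose it minimal. Continuing along $Z$, we find a minimal subwalk that crosses $[-8,0]$ forwards. Two visits to the same vertex have lifted positions differing by at least $k$. So these are disjoint dipaths, contrary to~\ref{twoway}. Finally, by~\ref{twoway} every dipath disjoint from $Z$ has displacement at least $-7$, and the other claims follow. This proves~\ref{monotone}.
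\end{proof}

\section{Odd rings are twisted}

Imagine two disjoint dicycles that run around the ring. We will see that $Q$ has to turn back on them alternately, once for each cell. This forces the number of cells to be even.

\begin{thm}\label{twist}
Suppose that $G$ is uniform and $k$ is odd. Then every dicycle has winding number $0$ or $\pm1$, and every two dicycles with nonzero winding number meet.
\end{thm}

\begin{proof}
Suppose not. By~\ref{monotone} and symmetry, there is a set $\mathcal K$ of disjoint dicycles with positive winding numbers that sum to at least two.

\step{1}{We may assume that for each $i$, no ear for $D$ goes from the interior of $B_{i-1}$ to the interior of $B_{i+1}$.}

Given such an ear, extend it along $B_{i-1}$ and $B_{i+1}$ to a dipath from $t_i$ to $s_{i+1}$, and use this in $P$ instead of $F_i$. We obtain a ring $D'$ with the same $Q$ and $k$, and with more vertices in its rungs. A walk with no internal vertex in $D'$ can meet $D$ internally only in the interior of $F_i$. So by~\ref{position}, the positions defined by $D'$ are within 5 of the old ones, and no winding number changes. Similarly, every ear for $D'$ changes the rung index by at most 7. By~\ref{length} and shortening, no such ear is long, and so $D'$ is taut. By repeating this, we prove (1).

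\bigskip

Since $k\equiv2$ is invertible modulo $q$, we may define $w'=w-d/k$. Then
\[w'(Z)=1-(\text{winding number of }Z)\]
for every dicycle $Z$. In the rest of this proof, ``weight'' refers to $w'$.

A \emph{track} is a dicycle with winding number one whose edges all have weight zero. By switching, we may assume that $P$ is a track. Then each $B_i$ has weight one. For distinct vertices $u,v$ of a track, write $u<v$ if its subpath from $u$ to $v$ has displacement at most 50. By~\ref{monotone}, if their positions are within 50 then exactly one of $u<v$ and $v<u$ holds. By closing an ear along the track, we see that:

\step{2}{Let an ear for a track go from $u$ to $v$, and have range at most 50. Its weight is 0 if $u<v$, and 1 otherwise.}

\step{3}{Every ear for $P$ has range at most 6, and every member of $\mathcal K$ meets $P$.}

By (1) and tautness, if a walk avoiding $P$ meets $B_i$, then its next vertex in $D$ is in $B_i$ or $B_{i+1}$. By~\ref{position}, it suffices to show that no dipath avoiding $P$ meets four successive rails, say $B_0,B_1,B_2,B_3$.

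Suppose that one does. Take it minimal, and extend it along $B_0$ and $B_3$ to an ear $R$ for $P$, from $t_1$ to $s_3$. Let $u$ be its last vertex in $B_1$, and $v$ its first in $B_2$. By (2), the ears
\[R,\qquad R[t_1,v]\cup B_2[v,s_2],\qquad B_1[t_2,u]\cup R[u,s_3]\]
have weight zero, and $B_1[t_2,u]\cup R[u,v]\cup B_2[v,s_2]$ has weight one. But the first and fourth together use the same edges as the second and third, counted with multiplicity. This contradiction proves (3).

\bigskip

An ear for $P$ from $x$ to $y$ \emph{covers} $z\in V(P)$ if $x<y$ and $z$ is an internal vertex of $P[x,y]$. Break the members of $\mathcal K$ into edges of $P$ and ears for $P$. Since the winding numbers sum to at least two, at least two of these parts pass forwards over the edge of $P$ leaving a given vertex $z$. At most one of them starts at $z$. So every vertex of $P$ is covered by some ear.

Choose as few ears $R_1,\dots,R_m$ for $P$ as possible that cover $V(P)$, where $R_j$ is from $x_j$ to $y_j$. We can number them cyclically so that
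\[x_j<x_{j+1}<y_j\le x_{j+2}.\]

\step{4}{For distinct $j,j'$, the digraph $G\setminus V(P)$ does not contain both a dipath from $R_j$ to $R_{j'}$ and a dipath from $R_{j'}$ to $R_j$.}

Otherwise there are ears from $x_j$ to $y_{j'}$ and from $x_{j'}$ to $y_j$. One of them can replace both $R_j$ and $R_{j'}$. This proves (4).

\bigskip

In particular the $R_j$ have disjoint interiors. By (2), we can switch so that all their edges have weight zero. Consider the union of the dipaths $R_j\cup P[y_j,x_{j+2}]$. If $m$ is odd, it is one dicycle with winding number two and weight zero, which is impossible. So $m$ is even, and the union consists of two disjoint tracks $K_1,K_2$. The dipaths $P[x_{j+1},y_j]$, which we call \emph{links}, go alternately from $K_1$ to $K_2$ and from $K_2$ to $K_1$.

A \emph{transfer} is a subpath of $Q$ from one of $K_1,K_2$ to the other, with no internal vertex in either. A \emph{visit} is the subpath of $Q$ between two consecutive transfers. (It may be a single vertex.) Each visit meets only one of the two tracks. Together with its two neighbouring transfers it forms an ear for the other track, of range at most 11 by~\ref{monotone}.

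\step{5}{Every transfer has weight 0, and every visit has weight 0 or 1. If a visit from $u$ to $v$ has weight 0, and the corresponding ear is from $u'$ to $v'$, then $u\le v$ and $u'<v'$.}

Given a transfer, choose a link in the opposite direction, halfway around the ring from it. With subpaths of the two tracks, they form a dicycle with winding number one. So the transfer has weight zero. Now everything follows from (2), except that $u\le v$. If $v<u$, then the two transfers and the long subpaths of the tracks from $u$ to $v$ and from $v'$ to $u'$ form a dicycle with winding number two and weight zero. This is impossible, and proves (5).

\bigskip

Next we give each transfer a \emph{level} in $\mathbb Z_k$. Let $h$ be its last vertex. If $h\in V(J_i)$, the level is $i$. Otherwise $h$ is in the interiors of some $B_i$ and some $R_j$. By (4), no earlier vertex of $B_i$ is in the interior of $R_j$. So $B_i[t_{i+1},h]\cup R_j[h,y_j]$ is an ear for $P$, and hence $B_i[t_{i+1},h]$ has some weight $\varepsilon\in\{0,1\}$. In this case the level is $i+1-\varepsilon$.

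In both cases, $\pi(h)$ is the level or one more. The weight of a subpath of $Q$ between the last vertices of two transfers is congruent modulo $q$ to the (lifted) drop in level. Since $q>100$, it follows from (5) that across each visit the level drops by exactly its weight, 0 or 1. The total drop around $Q$ is $k$, so exactly $k$ visits have weight one. As $k$ is odd, two consecutive visits of weight one are on the same track, say $K_1$.

Let the first of these end at $u$, let the second start at $v$, and let the transfers between them have level $i$. Then $\pi(u),\pi(v)\in[i,i+2]$, and $u<v$ on $K_1$ by (5). Let $N$ be a minimal subpath of $K_1[u,v]$ that starts at a vertex $z$ of $Q$ at or before $u$, and ends at a vertex $z'$ of $Q$ at or after $v$. (``Before'' and ``after'' make sense, because by~\ref{monotone} all these vertices have positions in $[i-9,i+11]$.) Then $Q[z',z]\cup N$ is a dicycle with the same winding number as $Q$, and so $Q[z,z']$ has weight zero.

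Let $T$ be the last transfer before $z$, and $T'$ the first after $z'$. Their levels are at least $i+1$ and at most $i-1$ respectively. Follow $Q$ from the start of $T$ to $z$, then $N$, and then $Q$ to the end of $T'$. This is an ear for $K_2$ of range at most 42. Its weight is the difference of the two levels, an integer between 2 and 44, contrary to (2). This proves~\ref{twist}.
\end{proof}

\section{Thinning a ring}\label{sec:thin}

Let $G^{\rm near}$ be the union of $D$ and the subdigraph induced on the vertices with positions in $[-20,20]$. Let $G^{\rm thin}$ be obtained from $G$ by deleting every edge not in $D$ that has an end with position in $[-2,2]$.

\begin{thm}\label{split}
Suppose that every dicycle of $G$ has winding number $0$ or $\pm1$. If $G^{\rm near}$ and $G^{\rm thin}$ are uniform, then so is $G$.
\end{thm}

\begin{proof}
Let $Z$ be a dicycle contained in neither. Consider the maximal subpaths of $Z$ with all positions in $[-20,20]$. Each of their ends is on the \emph{left} (position at most $-19$) or on the \emph{right} (at least 19). Call such a subpath \emph{deep} if it has a vertex with position in $[-6,6]$. There is at least one deep subpath.

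By~\ref{twoway}, it is impossible that one deep subpath starts on the left and one (the same or another) ends on the left. The same holds on the right. So by symmetry we may assume that they all go from left to right. Their number is then the winding number of $Z$, so there is exactly one, say $X$.

Among the vertices of $X$ in $D$, let
\begin{itemize}
\item $x_0$ be the last with $\tau\le-16$, and $x$ the first with $\eta\ge-5$;
\item $y$ be the last with $\tau\le5$, and $y_0$ the first with $\eta\ge16$.
\end{itemize}
By~\ref{position}, these exist, and $\eta(x)\le-4$ and $\tau(y)\ge4$, and $x$ is before $y$. Also $x_0$ is before $x$, since otherwise disjoint subpaths of $X$ cross $[-16,-8]$ in opposite directions. Similarly $y$ is before $y_0$, using $[7,15]$.

Let $Y$ be the dipath of $D$ that goes from $x$ to $J_{\eta(x)}$, along $P$ to $J_{\tau(y)}$, and then to $y$. All its vertices have $\eta\ge-5$ and $\tau\le5$, and positions in $[-6,6]$. So replacing $X[x,y]$ by $Y$ in $Z$ gives a dicycle. By~\ref{position} this lies in $G^{\rm thin}$, and so it has weight one. It remains to show that $w(X[x,y])=w(Y)$.

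Let $R$ be the dipath of $D$ that goes from $y_0$ to $J_{\eta(y_0)}$, along $P$ to $J_{\tau(x_0)}$, and then to $x_0$. From the choice of $x_0$ and $y_0$, it is internally disjoint from $X[x_0,y_0]\cup Y$. Thus $X[y,y_0]\cup R\cup X[x_0,x]$ completes both $X[x,y]$ and $Y$ to dicycles of $G^{\rm near}$. This proves~\ref{split}.
\end{proof}

In $G^{\rm thin}$, the cells $C_{-2},\dots,C_1$ can be contracted to a chain, and flipping it changes the parity of $D$. The next result ensures that we never need to flip it back.

\begin{thm}\label{samelength}
Suppose that $G$ is uniform, and let $D'$ be another taut ring, of length $k'$. If some chain has four digons, all of which are cells of both $D$ and $D'$, then $k=k'$.
\end{thm}

\begin{proof}
We use primes for the notation of $D'$. Let the chain have vertices $v_{-2},\dots,v_2$, and number both rings so that $J_i=J'_i=v_i$ for $|i|\le1$. No other vertex has position $-1$, $0$ or $1$. So on $G\setminus v_0$ we may regard positions as integers in $[1,k-1]$, and every dicycle of $G\setminus v_0$ has winding number zero.

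For $1\le j\le k'-2$, the digraph $U_j=C'_1\cup\dots\cup C'_j$ is framed by $(0,r_j)$ for some $r_j$. We have $r_1=3$ and $r_{k'-2}=k$. By~\ref{position} and~\ref{monotone}, $0\le r_{j+1}-r_j\le8$.

Let $j\ge2$, and apply~\ref{frame} to $U_j$. Here $x'=y'=v_1$. The vertices of $D'$ on $Q[v_{-1},y]$, other than $y$, are outside $U_j$, and so have $\tau'\ge j+1$. Since $D'$ is taut, $\eta'(y)\ge j$. Similarly $\tau'(x)\ge j$. So $x,y$ both belong to $C'_{j-1}\cup C'_j$, and we choose the dipath from $y$ to $x$ in this subdigraph.

The signed sum of the four paths is a circulation on $U_j$, and hence an integer combination of $C'_1,\dots,C'_j$. The first $j-2$ coefficients equal one, and the last two lie in $[-1,2]$. Consequently $r_j-j$ is congruent modulo $q$ to an integer in $[-2,4]$. Since $r_j-j$ changes by at most 7 at each step, it lies in $[-2,4]$ for all $j$. Taking $j=k'-2$ gives $|k-k'|\le4$, and so $k=k'$ by~\ref{length}. This proves~\ref{samelength}.
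\end{proof}

To use~\ref{split} we must test $G^{\rm near}$, which may have odd rings of its own. We cannot afford to do this recursively. Instead, we will use such a ring to find a better place to thin $G$.

The \emph{window} of $D$ is the set of vertices with positions in $[-33,33]$. Like $G^{\rm near}$, it depends on which rung is numbered zero. Call $C_{21},\dots,C_{k-22}$ the \emph{far cells}. In $G^{\rm near}$ they can be contracted to a chain.

\begin{thm}\label{descent}
Suppose that $G$ is uniform and $k$ is odd. Let $D'=P'\cup Q'$ be a ring in $G^{\rm near}$, such that $P',Q'$ do not run through the far cells in opposite directions. Let $D''$ be a taut ring of $G$ obtained from $D'$ by repeated shortening. Then $D''$ can be numbered so that its window is a proper subset of the window of $D$.
\end{thm}

\begin{proof}
We use double primes for the notation of $D''$. In (1) and (2), displacements and winding numbers are those defined by $D''$.

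\step{1}{$P'$ has positive winding number, and $Q'$ has negative winding number.}

This holds for the two dicycles that form $D''$, and we undo the shortenings one at a time. By symmetry, suppose that $P_1\cup Q_2$ was obtained from $P_1\cup Q_1$ by rerouting $Q_1$ along $E$, and that the claim holds for $P_1,Q_2$. Then $Q_1$ arises from $Q_2$ by replacing a subpath of $E$ with a dipath internally disjoint from $Q_2$.

By~\ref{monotone}, the new dipath has displacement at most 11. The subpath of $E$ has at most three parts, each contained in $P_1$ or internally disjoint from it, and so its displacement is at least $-33$. Since $44<k''$, the winding number of $Q_1$ is at most that of $Q_2$. This proves (1).

\step{2}{For all but at most 12 values of $i$, some vertex $v$ of $S''_i$ has $\pi(v)\in[-21,21]$.}

If one of $P',Q'$ does not run through the far cells, this follows from (1) and~\ref{meet}. Otherwise they share a subpath through the far cells. It has displacement at most 9 by~\ref{monotone}, because it lies in $Q'$. So the rest of $P'$ has displacement at least $k''-9$, and we apply~\ref{meet} to it. This proves (2).

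\step{3}{If $z,z'$ are outside the window of $D$, then $\pi''(z)$ and $\pi''(z')$ are within 18 of each other.}

The union of $C_{33},\dots,C_{k-34}$ is strong. So by~\ref{position}, there is a directed walk from $z$ to $z'$ on which $\pi\notin[-31,31]$. If (3) fails, this walk meets at least 16 of the $S''_i$, by~\ref{meet}. Four of these satisfy (2), and two of those four are disjoint.

Each of these two is the union of two intersecting cells, and contains two vertices whose positions under $\pi$ are more than 10 apart. By~\ref{monotone}, each therefore contains a dicycle with nonzero winding number for $D$. This contradicts~\ref{twist}, and proves (3).

\bigskip

By (3), all vertices outside the window of $D$ have $\pi''$ in one interval of 19 positions. Since $k''>19+67$, we can number $D''$ so that its window avoids this interval and at least one further position. This proves~\ref{descent}.
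\end{proof}

\section{The algorithm}

\begin{thm}\label{odd}
For each odd $q>100$, we can test in poly-time whether a digraph $G$ is uniform.
\end{thm}

\begin{proof}
We modify $G$ in rounds, without changing whether it is uniform. We keep a set of edge-disjoint \emph{marked} chains, initially empty. Each has at least four digons, all of weight one. To ``reject'' is to report that $G$ is not uniform.

At the start of a round, apply~\ref{findring}. If $G$ is odd-weightable, finish by~\ref{pfaffian}. Otherwise shorten the odd ring found to a taut odd ring $D$. Then do the following, in the strong component that contains $D$.

\begin{enumerate}
\item Reject if the length of $D$ is not 2 modulo $q$, or if some set of disjoint dicycles has winding numbers with sum outside $\{-1,0,1\}$. The second condition is tested by weighted bipartite matching. Rejection is correct by~\ref{length} and~\ref{twist}.

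\item If the digons of some marked chain are cells of $D$, flip that chain and end the round.

\item Number $D$ so that its window is as small as possible. Make $G^*$ from $G^{\rm near}$ by contracting the far cells to a chain and flipping it. Then $D$ becomes a taut even ring of $G^*$, and $G^*$ is uniform if and only if $G^{\rm near}$ is.

\item Suppose that $G^*$ is odd-weightable. Test it by~\ref{pfaffian}, and reject if it is not uniform. Otherwise replace the component by $G^{\rm thin}$, as~\ref{split} permits.

If a marked chain has lost an edge, delete its other edges in the same direction (they now lie only in its digons). If a dipath through the chain survives, contract it to one unmarked edge; otherwise delete what is left of the chain. Finally contract $C_{-2},\dots,C_1$ to a chain, mark it, and end the round.

\item If $G^*$ is not odd-weightable, find a taut odd ring $D'$ in it. If the two dicycles of $D'$ run through the flipped chain in opposite directions, reject. This is correct by~\ref{samelength}, applied to the strong component of $G^*$ that contains the chain.

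Otherwise $D'$ corresponds to an odd ring of $G^{\rm near}$. Shorten it to a taut odd ring $D''$ of $G$. Reject unless $D''$ has length 2 modulo $q$, and some numbering gives it a smaller window than that of $D$. This is correct by~\ref{descent}. Replace $D$ by $D''$, and return to step 1.
\end{enumerate}

Windows shrink within a round, so each round takes polynomial time. Define the \emph{size} of $G$ to be the number of unmarked edges plus twice the number of marked chains. Step 2 preserves the size, and step 4 decreases it.

It remains to bound the number of consecutive rounds that end in step 2. Suppose that $G$ is uniform. In such a sequence of rounds, the ring used in each round becomes taut and even, and it stays so until another chain among its cells is flipped. But the first flip of that kind would require a taut odd ring that shares a marked chain with a taut even ring, contrary to~\ref{samelength}. In particular no chain is flipped twice in the sequence, and we reject if this happens.

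Hence for an input with $m$ edges there are $O(m^2)$ rounds, each adding at most $2q$ edges. This proves~\ref{odd}.
\end{proof}

\begin{proof}[Proof of~\ref{main}]
It suffices to decide whether a dicycle of the wrong weight exists, since we can then find one by deleting edges. We may assume that $G$ is strong. Switch so that all edges of some spanning out-tree have weight zero. The weight of each edge is now the difference of the weights of two closed directed walks. So if some edge has weight outside the subgroup of $\mathbb Z_q$ generated by $p$, then so does some dicycle.

Otherwise, identify that subgroup with $\mathbb Z_{q'}$, where $q'=q/\gcd(p,q)$ and $p$ corresponds to 1. We must test whether $G$ is uniform modulo $q'$. For $q'=1$ there is nothing to do. For even $q'$, a uniform digraph is odd-weightable, and we use~\ref{findring} and~\ref{pfaffian}. For odd $q'>100$ we use~\ref{odd}. This proves~\ref{main}.
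\end{proof}

\section{Circular drawings}\label{sec:circular}

In this section $G$ is simple, 2-strong and 3-weak, and $w$ is a real weighting with $w(C)=1$ for every dicycle $C$. A drawing in the sphere is \emph{diplanar} if the in-edges at each vertex are consecutive around it. If $K$ is a weak component of $G\setminus Y$ and $y\in Y$, we write $y\to K$ if no edge goes from $K$ to $y$, and $y\leftarrow K$ if no edge goes from $y$ to $K$. The following is contained in~\cite[10.3]{bcs}.

\begin{thm}\label{bcs}
If $G$ has no diplanar drawing, there is a set $Y$ such that the weak components $K_1,K_2,\dots$ of $G\setminus Y$ satisfy one of the following.
\begin{enumerate}
\item $Y=\{y_1,y_2,y_3\}$; there are at least three components; and $y_1\to K_i$ and $y_2\leftarrow K_i$ for $i=1,2$.
\item $Y=\{y_1,\dots,y_4\}$; $y_4y_1,y_2y_3\notin E(G)$; there are at least three components; $y_1\to K_i$ and $y_2\leftarrow K_i$ for $i\ne2$; and $y_3\to K_i$ and $y_4\leftarrow K_i$ for $i\ne1$.
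\item $Y=\{y_1,\dots,y_4\}$; there are at least two components; and $y_1,y_3\to K_i$ and $y_2,y_4\leftarrow K_i$ for $i=1,2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{nonplanar}
If $G$ has no diplanar drawing, then it has three asteroidal dicycles.
\end{thm}

\begin{proof}
Apply~\ref{bcs}, and in its first case put $y_4=y_3$. Suppose that a component $K$ is entered only from $y_1,y_3$ and left only to $y_2,y_4$. Since $G$ is 2-strong, each vertex of $K$ can be reached through $K$ from both $y_1$ and $y_3$, and can reach both $y_2$ and $y_4$. Write $w_{ij}$ for the weight of a dipath (or dicycle, if $y_i=y_j$) from $y_i$ to $y_j$ through $K$. In each case below, all such dipaths can be completed to dicycles in the same way outside $K$, so $w_{ij}$ is well-defined. Put
\[\delta=w_{12}+w_{34}-w_{14}-w_{32}.\]
If $K$ is acyclic then $\delta=0$, as we see by taking all four paths through one vertex.

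\step{1}{The result holds in the first case of~\ref{bcs}.}

There are dipaths from $y_2$ to $y_1$, from $y_3$ to $y_1$ and from $y_2$ to $y_3$, each avoiding the third vertex of $Y$. They avoid $K_1\cup K_2$, so the $w_{ij}$ are the same for $K_1$ and $K_2$. The first of them forms a dicycle with a dipath from $y_1$ to $y_3$ through $K_1$ and one from $y_3$ to $y_2$ through $K_2$. So $w_{13}+w_{32}=w_{12}$, and $\delta=w_{33}=1$. Thus $K_1$ and $K_2$ both contain dicycles.

A vertex of $K_3$ can be reached through $K_3$ from two members of $Y$, and can reach two. So there is a dicycle in $K_3$ together with one member of $Y$. Each member of $Y$ has a neighbour in each component, and so the three dicycles are asteroidal. This proves (1).

\step{2}{The result holds in the second case of~\ref{bcs}.}

A \emph{1-path} is a dipath from $\{y_1,y_4\}$ to $\{y_2,y_3\}$ with interior (possibly empty) in $K_1$. A \emph{2-path} is a dipath from $\{y_2,y_3\}$ to $\{y_1,y_4\}$ with interior in $K_2$. Every minimal dipath from $y_4$ to the rest of $Y$ is a 1-path, and so is every minimal dipath to $y_3$ from the rest of $Y$. Since $G$ is 2-strong, there are 1-paths to $y_3$ from both $y_1$ and $y_4$, and no vertex meets all 1-paths. Symmetrically, there are 2-paths to $y_1$ from both $y_3$ and $y_2$, and no vertex meets all 2-paths.

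Call these four paths $L_{13},L_{43},L_{31},L_{21}$, according to their ends. The four kinds of dipath through $K_3$ are completed to dicycles by $L_{21}$, $L_{43}$, $L_{43}\cup L_{31}$ and $L_{21}\cup L_{13}$. Since $L_{13}\cup L_{31}$ is a dicycle, $\delta=1$ for $K_3$. So $K_3$ contains a dicycle.

By Menger's theorem there are two disjoint 1-paths. Suppose that they are $X$ from $y_1$ to $y_3$ and $X'$ from $y_4$ to $y_2$. Then the four kinds of dipath through $K_3$ are also completed by $L_{21}$, $X'\cup L_{21}\cup X$, $X'\cup L_{21}$ and $L_{21}\cup X$. This gives $\delta=0$, a contradiction. So they go from $y_1$ to $y_2$ and from $y_4$ to $y_3$. Symmetrically, there are disjoint 2-paths from $y_2$ to $y_1$ and from $y_3$ to $y_4$.

These four paths form two disjoint dicycles. They are joined to each other through $K_1$, and each has a neighbour in $K_3$. With the dicycle in $K_3$ they are asteroidal. This proves (2).

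\bigskip

Now we assume the third case. By Menger's theorem and symmetry, there are disjoint dipaths from $y_2$ to $y_1$ and from $y_4$ to $y_3$. There are also dipaths $X$ from $y_2$ to $y_3$ avoiding $y_1$, and $X'$ from $y_4$ to $y_1$ avoiding $y_3$. All four avoid $K_1\cup K_2$, so the $w_{ij}$ are the same for $K_1$ and $K_2$. The first two lie in a dicycle of weight $2-\delta$ that passes once through each of $K_1,K_2$. So $\delta=1$, and both components contain dicycles.

If $X,X'$ were disjoint, they would similarly lie in a dicycle of weight $2+\delta=3$. So they meet. Exchanging their tails at a common vertex gives a walk from $y_2$ to $y_1$ avoiding $y_3$, and a walk from $y_4$ to $y_3$ avoiding $y_1$. These are not both dipaths, since $\delta\ne0$. So some dicycle avoids $K_1\cup K_2$ and a member of $Y$. Each member of $Y$ has neighbours in both $K_1$ and $K_2$, so the three dicycles are asteroidal. This proves~\ref{nonplanar}.
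\end{proof}

For the diplanar case we need a theorem of Thomassen~\cite{thomassen}:

\begin{thm}\label{acyclic}
Let $A$ be a simple acyclic digraph with at least five vertices. Suppose that $u^+,v^+$ have in-degree zero, $u^-,v^-$ have out-degree zero, and all other vertices have in-degree and out-degree at least two. If there are no disjoint dipaths from $u^+$ to $v^-$ and from $v^+$ to $u^-$, then $A$ can be drawn in a disc with $u^+,v^+,v^-,u^-$ on the boundary in this order.
\end{thm}

\begin{proof}[Proof of~\ref{circular}]
In a circular drawing, every dicycle goes once around the origin. So there is no bad triple, and of any three disjoint dicycles the middle one separates the other two.

For the converse, $G$ is weightable, and by~\ref{nonplanar} it has a diplanar drawing. Call a region \emph{positive} or \emph{negative} if it is bounded by a dicycle and lies on the right or left of that dicycle, respectively. At each vertex there are exactly two corners between an in-edge and an out-edge, one of each sign. So regions of the same sign have disjoint boundaries.

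\step{1}{In any drawing of a strong 2-weak digraph, each dicycle has a positive region on its right side and a negative region on its left side.}

The part drawn in the closed disc on the right is strong and 2-weak. Unless the disc is a region, this part has an ear for the dicycle that is a dipath (see~\cite[Section 2]{bcs}). That gives a dicycle with a smaller disc on its right. By induction and symmetry, this proves (1).

\bigskip

Suppose that there is only one region of each sign. By (1), no two dicycles bound disjoint discs with the same orientation. By a result of Auer et al.\ (see~\cite[Section 7]{bcs}), a strong digraph with such a diplanar drawing has a circular drawing. So we assume that there are at least three signed regions.

In a 3-connected planar graph, deleting the boundary of a region leaves a connected graph. So no three signed regions have pairwise disjoint boundaries. Hence there are at most two of each sign, and some vertex is incident with one of each sign.

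\step{2}{If $v$ is incident with a positive and a negative region, then every signed region of $G\setminus v$ is a signed region of $G$ not incident with $v$.}

The digraph $G\setminus v$ is strong, so each of its vertices still has one corner of each sign. The new region contains corners of both signs, inherited from the two signed regions at $v$. So it is not signed. This proves (2).

\bigskip

By (1) and (2), there are exactly two regions of each sign. Each of the four shares a vertex with one of the opposite sign, since otherwise three have disjoint boundaries. So there are distinct vertices $u,v$ such that two of the four regions are incident with $u$, and the other two with $v$.

By (1) and (2), each dicycle of $G\setminus v$ has a region incident with $u$ on both of its sides, and so contains $u$. Thus $G\setminus\{u,v\}$ is acyclic. It is also weakly connected, and each of its vertices $z$ lies on a dicycle avoiding $v$ and on one avoiding $u$.

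All dipaths from $u$ to $z$ avoiding $v$ have the same weight, and so do all dipaths from $v$ to $z$ avoiding $u$. The difference $\alpha$ of these two weights is unchanged along the edges of $G\setminus\{u,v\}$, and so does not depend on $z$. It follows that every dipath of length at least two from $u$ to $v$ has weight $1+\alpha$, and every such dipath from $v$ to $u$ has weight $1-\alpha$. So two such dipaths never form a dicycle. Moreover $uv$ and $vu$ are not both edges, as their weights would be $\alpha$ and $-\alpha$. We may assume that $vu$ is not an edge.

Delete $uv$ if it is present. Split $u$ into a source $u^+$ and a sink $u^-$, and split $v$ similarly. Draw the result in a disc by~\ref{acyclic}, and restore $uv$ as an edge $u^+v^+$ along the boundary. Outside the disc, add a source with edges to $u^+,v^+$, and a sink with edges from $u^-,v^-$.

A planar acyclic digraph whose unique source and sink are on the outer region can be drawn, with the same embedding, so that all edges go upwards~\cite{dbt}. Wrap such a drawing around the origin, and convert the four added edges into clockwise arcs from $u^-$ to $u^+$ and from $v^-$ to $v^+$. Now slide $u^-$ and $v^-$ forwards along these arcs, extending their in-edges. This gives a circular drawing of $G$, and proves~\ref{circular}.
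\end{proof}

\end{document}
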